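\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\fF}{\mathfrak F}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\title{Rigidity at a periodic fibre and finite translation orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

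\begin{document}
\maketitle

\begin{abstract}
On a complex variety with two independent abelian fibrations, consider two fibrewise translations whose vectors generate the generic fibres. Dolce and Tropeano proved that their finite orbits lie over proper closed subsets of the bases if the first family is not isotrivial. Their argument rests on relative Manin--Mumford and on a global isogeny rigidity theorem. We keep the first ingredient and replace the second by linear algebra at one periodic point. The shorter proof also gives more: density of finite orbits forces the two families to become isogenous over the total space, so non-isotriviality of either one suffices.
\end{abstract}

\tableofcontents

\section{Introduction}

One automorphism of an algebraic variety often has a dense set of periodic points, but a large group of automorphisms is expected to have few finite orbits unless it comes from an abelian variety. Cantat and Dujardin~\cite{CD} confirmed this for non-elementary groups with parabolic elements acting on projective surfaces over number fields.

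Fibrewise translations turn the question into one about torsion values of sections. From this point of view, Corvaja, Tsimerman and Zannier~\cite{CTZ} treated surfaces over number fields with two non-isotrivial elliptic fibrations, and showed that a small set of words in the two translations already confines the finite orbits to a curve. Dolce and Tropeano~\cite{DT} extended this to abelian fibrations of any dimensions over $\bC$. Their proof has two halves. The relative Manin--Mumford theorem of Gao and Habegger~\cite{GH} converts density of finite orbits into a linear relation between three sections. A theory of isogeny rigidity, built on monodromy around divisors and period maps, then shows that this relation makes the first family isotrivial.

The purpose of this paper is to replace the second half by a short local computation.

\subsection{Main results on finite orbits}\label{ss:results}

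The setting is that of~\cite{DT}. Let $X$ be a smooth projective complex variety and let $f_i\colon X\dashrightarrow S_i'$, $i=1,2$, be dominant rational maps to projective varieties. Over a dense open $S_i\subseteq S_i'$, of dimension $d_i$, we assume that $f_i$ restricts to a smooth projective surjection $\cA_i:=f_i^{-1}(S_i)\to S_i$ whose fibres are isomorphic to abelian varieties of dimension $g_i\ge1$. Then $\cA_i$ is a torsor under an abelian scheme $\cB_i/S_i$. Fix sections $\sigma_i\in\cB_i(S_i)$, and let $t_i$ be the automorphism $p\mapsto p+\sigma_i(f_i(p))$ of $\cA_i$. We consider two hypotheses.
\begin{itemize}
\item[(H1)] The map $\Psi:=(f_1,f_2)\colon X\dashrightarrow S_1'\times S_2'$ is dominant.
\item[(H2)] The multiples of $\sigma_i$ are Zariski dense in $\cB_i$, for $i=1,2$.
\end{itemize}

A word in $t_1^{\pm1},t_2^{\pm1}$ is \emph{evaluable} at $p\in X$ if, when its letters are applied from right to left, each $t_i^{\pm1}$ acts on a point of $\cA_i$. For a set $\Theta$ of words, let $\Theta(p)$ be the set of values at $p$ of its evaluable members, and put $\fF(\Theta):=\{p\in X:\Theta(p)\text{ is finite}\}$. We write $\Gamma$ for the set of all words, and
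\[
O_{12}:=\{t_1^nt_2^r:n,r\ge0\},\qquad
\cT:=\{t_1^n,\ t_2^n,\ t_1^nt_2:n\ge0\},
\]
so that $\fF(\Gamma)\subseteq\fF(O_{12})\subseteq\fF(\cT)$.

Let $\cG_i:=f_i^*\cB_i$, an abelian scheme over $\cA_i$ with section $s_i:=f_i^*\sigma_i$. Its generic fibre $G_i$ is an abelian variety over $K:=\bC(X)$. Following~\cite{DT}, we say that the \emph{graph relation} holds if, over some dense open subset $U$ of $U_{12}:=\{p\in\cA_1\cap\cA_2:t_2(p)\in\cA_1\}$, there are homomorphisms $u\colon\cG_1\to t_2^*\cG_1$ and $v\colon\cG_2\to t_2^*\cG_1$ such that
\begin{equation}\label{eq:graph}
N\,t_2^*s_1=u(s_1)+v(s_2)\qquad\text{for some integer }N\ge1.
\end{equation}
We call the data \emph{balanced} if, for some $g\ge1$,
\begin{equation}\label{eq:balanced}
g_1=g_2=d_1=d_2=g,\qquad \rk\beta_{\sigma_1}=\rk\beta_{\sigma_2}=2g,
\end{equation}
where $\rk\beta_\sigma$ is the generic rank of the Betti map of $\sigma$. The theorems below carry the same letters as their counterparts in~\cite{DT}.

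\begin{mainthm}\label{thm:A}
Under \textup{(H1)} and \textup{(H2)}, these four statements are equivalent:
\begin{itemize}
\item[$(i)$] $\fF(O_{12})$ is Zariski dense in $X$;
\item[$(ii)$] $\fF(\cT)$ is Zariski dense in $X$;
\item[$(iii)$] the data are balanced and satisfy the graph relation;
\item[$(iv)$] the data are balanced and $G_1$ is $K$-isogenous to $G_2$.
\end{itemize}
When they hold, both $\cB_1/S_1$ and $\cB_2/S_2$ are isotrivial.
\end{mainthm}

The equivalence of $(i)$, $(ii)$ and $(iii)$ is \cite[Theorem~A]{DT}. Statement $(iv)$ and the isotriviality of $\cB_2$ come out of the new argument. The next theorem describes the graph relation when the data need not be balanced. In~\cite{DT} it is the route to confinement. Here it plays no part in that proof, and we prove it separately at the end.

\begin{mainthm}\label{thm:B}
$(i)$ The graph relation holds whenever $\cB_1/S_1$ is constant.
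$(ii)$ Under \textup{(H1)} and \textup{(H2)}, the graph relation implies that $\cB_1/S_1$ is isotrivial.
\end{mainthm}

We come to the main theorem. For a closed subset $Z\subseteq S_i'$, let $f_i^{-1}[Z]$ be the set of $p\in X$ such that $(p,z)$ lies in the closure of the graph of $f_i$ for some $z\in Z$.

\begin{mainthm}\label{thm:C}
Assume \textup{(H1)} and \textup{(H2)}. Suppose that the data are not balanced, or that the graph relation fails, or that at least one of $\cB_1/S_1$ and $\cB_2/S_2$ is non-isotrivial. Then:
\begin{itemize}
\item[$(i)$] $\fF(\cT)$ lies in a proper closed subset of $X$;
\item[$(ii)$] $\fF(O_{12})\cap\cA_2\subseteq f_2^{-1}(Z_2)$ for some closed $Z_2\subsetneq S_2$;
\item[$(iii)$] $\fF(\Gamma)\cap\cA_i\subseteq f_i^{-1}(W_i)$ for some closed $W_i\subsetneq S_i$, $i=1,2$.
\end{itemize}
The sets $Z_2$ and $W_i$ are contained in closed sets $Z_2'\subsetneq S_2'$ and $W_i'\subsetneq S_i'$ for which
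\[
\fF(O_{12})\subseteq f_2^{-1}[Z_2'],\qquad
\fF(\Gamma)\subseteq f_1^{-1}[W_1']\cap f_2^{-1}[W_2'].
\]
\end{mainthm}

This contains \cite[Theorem~C]{DT}, where the non-isotriviality assumption is placed on $\cB_1$. Since $\cT$ and $O_{12}$ are not symmetric in the two indices, assertions $(i)$ and $(ii)$ for non-isotrivial $\cB_2$ do not follow from that statement by relabelling.

\subsection{Rigidity at a periodic fibre}

The new step is the implication $(iii)\Rightarrow(iv)$ of Theorem~\ref{thm:A}. For balanced data, the Betti maps of $s_1$ and $s_2$ form real coordinates $(x,y)$ near a general point of $X$. Centre them on a fibre of $f_2$ where $t_2$ has finite order $m$. The graph relation makes $t_2^m$ linear in these coordinates:
\[
t_2^m(x,y)=(Px+Qy,\ y),
\]
where $Q$ is, up to a scalar, the matrix of a homomorphism $\cG_2\to(t_2^m)^*\cG_1$. Now $t_2^m$ is a fibrewise translation, so it fixes a point only where its translation vector vanishes, that is, where $y=0$. A nonzero $y\in\ker Q$ would give a further fixed point $(0,y)$. Hence $Q$ is invertible and $G_2$ is isogenous to $G_1$. As $G_1$ comes from $S_1$ and $G_2$ from the independent base $S_2$, neither can vary.

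\subsection{Comparison with earlier proofs}

Both \cite{CTZ} and \cite{DT} use that a translation which preserves the isogeny class of a family must preserve its locus of bad reduction. In~\cite{DT} this idea is applied on a very general fibre of $f_2$. It involves the extension of local systems across good divisors, Liouville's theorem for period maps, stabilizers of bad divisors and Deligne's full faithfulness theorem \cite[\S3]{DT}, followed by a quotient by the isotrivial part and a descent argument \cite[\S4.3]{DT}. By working on a periodic fibre instead, our proofs of Theorems~\ref{thm:A} and~\ref{thm:C} avoid all of these steps and never look at a degenerate fibre.

The one deep input is the theorem of Gao and Habegger, in the same form as in~\cite{DT}. Several elementary steps also follow~\cite{DT} and are reproved here: the equivalence of $(i)$--$(iii)$ in Theorem~\ref{thm:A}, the passage from non-density to confinement, and the idea of Lemma~\ref{lem:affine}. Our proof of Theorem~\ref{thm:B}$(ii)$ is a shortened form of their Liouville argument. Viewing a fibrewise translation as a twist in Betti coordinates is a standard device; see Cantat--Dujardin \cite[\S3]{CD2} and Amerik--Cantat~\cite{AC}. The results of~\cite{DT} on general algebraic group actions and on individual fibres (their Theorem~D) have independent interest, and are neither used nor reproved here.

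\paragraph{Organization of the paper.}
Section~\ref{sec:notation} fixes conventions, and Section~\ref{sec:rigidity} contains the fixed-point argument. In Section~\ref{sec:orbits} we state relative Manin--Mumford, derive Theorem~\ref{thm:C} from Theorem~\ref{thm:A}, and then prove Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Notation and conventions}\label{sec:notation}

\begin{itemize}
\item[(1)] Varieties are complex, irreducible and quasi-projective. Topological terms refer to the Zariski topology unless we say ``analytic''. Inverse images under rational maps are taken in the domain of definition. Abelian varieties, points and homomorphisms over a function field are spread out over a dense open subset without comment. The abelian scheme $\cB_i$ is the relative identity component of the automorphism scheme of $\cA_i/S_i$. That $\cA_i$ is a torsor under it follows from \cite[Theorem~6.14]{MFK} after choosing sections \'etale locally. The base $S_i$ is smooth because $\cA_i$ is.

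\item[(2)] An abelian scheme $\cB/S$ is \emph{constant} if it is the product of $S$ with a complex abelian variety, and \emph{isotrivial} if its geometric generic fibre is defined over $\bC$. Isotriviality is equivalent to the constancy of the morphism $\mu$ from $S$ to the coarse moduli space attached to any polarization of $\cB$.

\item[(3)] Let $s$ be a section of an abelian scheme of relative dimension $g$ over a smooth variety $V$. Locally in the analytic topology, write a logarithm of $s$ as a real linear combination of a basis of periods. The coefficients form the real-analytic \emph{Betti map} $\beta_s$, with values in $\bR^{2g}$; see~\cite{ACZ}. Its maximal rank $\rk\beta_s$ is independent of the choices, is at most $2\dim V$, and is attained on an analytically dense open set. By construction,
\[
n\,s(p)=0\quad\Longleftrightarrow\quad n\beta_s(p)\in\bZ^{2g}.
\]
Betti maps are additive modulo $\bZ^{2g}$ and compatible with products and pullbacks. A homomorphism of abelian schemes acts on them, modulo integer vectors, through the locally constant integer matrix by which it acts on periods. If this matrix is square and nonsingular at one point, the homomorphism is an isogeny on that fibre. It is then an isogeny on the generic fibre, by semicontinuity of the dimension of the kernel.

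\item[(4)] For $s$ as in (3), let $J(s)$ be the identity component of the closure of $\bZ s$ in the generic fibre. It is an abelian subvariety over $\bC(V)$. It contains $ks$ for some $k\ge1$, and the multiples of $ks$ are dense in it. We have $J(ns)=J(s)$ for $n\ge1$, and $J(w(s))=w(J(s))$ for a homomorphism $w$. Hypothesis (H2) says that $J(\sigma_i)$ is the whole generic fibre of $\cB_i$, and this property survives any field extension.

\item[(5)] We abbreviate $t:=t_2$. Since $f_2\circ t=f_2$, we have $t^*\cG_2=\cG_2$ and $t^*s_2=s_2$. We take $\beta_i:=\beta_{\sigma_i}\circ f_i$ as a local Betti map of $s_i$.

\item[(6)] Assume (H1), and let $V\subseteq\cA_1\cap\cA_2$ be dense open. By Chevalley's theorem, $\Psi(V)$ contains a dense open subset of $S_1\times S_2$. Thus, for a general fibre $A$ of $f_2$, the set $f_1(A\cap V)$ contains a dense open subset of $S_1$. Moreover $\Psi$ is generically a submersion, and $(\beta_1,\beta_2)=(\beta_{\sigma_1}\times\beta_{\sigma_2})\circ\Psi$, so
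\begin{equation}\label{eq:ranksum}
\rk\beta_{(s_1,s_2)}=\rk\beta_{\sigma_1}+\rk\beta_{\sigma_2}.
\end{equation}
\end{itemize}

\section{Betti coordinates and rigidity at a periodic fibre}\label{sec:rigidity}

Throughout this section we assume (H1).

\subsection{Periodic points and iterates of the graph relation}

\begin{lem}\label{lem:points}
Suppose that the data are balanced, and let $U\subseteq U_{12}$ be dense open. The points $p$ with the following properties are analytically dense in $X$:
\begin{itemize}
\item[$(a)$] the whole $t$-orbit of $p$ lies in $U$;
\item[$(b)$] $s_1(p)$ and $s_2(p)$ are torsion;
\item[$(c)$] $(\beta_1,\beta_2)$ is a real coordinate system near $p$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{eq:ranksum}, the map $(\beta_1,\beta_2)$ has generic rank $4g=\dim_\bR X$. So every nonempty analytic open subset of $X$ contains a chart $\Delta\subseteq U$ with these coordinates. Pick $q\in\Delta$ with $\beta_2(q)$ rational, and let $A$ be the fibre of $f_2$ through $q$. Then $t|_A$ has finite order, so $A^\circ:=\bigcap_jt^{-j}(A\cap U)$ is dense open in $A$. Since $\beta_2$ is constant on $A\cap\Delta$ and $\dim_\bR A=2g$, the map $\beta_1\colon A\cap\Delta\to\bR^{2g}$ is a local diffeomorphism. It therefore takes a rational value at some $p\in A^\circ\cap\Delta$, and this point satisfies $(a)$--$(c)$.
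\end{proof}

\begin{lem}\label{lem:iterate}
Suppose that \eqref{eq:graph} holds on $U$, and let $m\ge1$. Over $U_m:=\bigcap_{j=0}^{m-1}t^{-j}(U)$ there are homomorphisms $u_m\colon\cG_1\to(t^m)^*\cG_1$ and $v_m\colon\cG_2\to(t^m)^*\cG_1$ with
\begin{equation}\label{eq:iterate}
N^m(t^m)^*s_1=u_m(s_1)+v_m(s_2).
\end{equation}
\end{lem}

\begin{proof}
The case $m=1$ is \eqref{eq:graph}. Pulling \eqref{eq:graph} back by $t^m$ gives $N(t^{m+1})^*s_1=u'\bigl((t^m)^*s_1\bigr)+v'(s_2)$ on $t^{-m}(U)$, where $u',v'$ are the pullbacks of $u,v$. Multiplying by $N^m$ and substituting \eqref{eq:iterate}, we obtain the next case with $u_{m+1}=u'u_m$ and $v_{m+1}=u'v_m+N^mv'$.
\end{proof}

\subsection{Fixed points, isogeny and isotriviality}

\begin{prop}\label{prop:key}
If the data are balanced and satisfy the graph relation, then $G_1$ and $G_2$ are $K$-isogenous.
\end{prop}

\begin{proof}
Let \eqref{eq:graph} hold on $U$, take a point $p$ as in Lemma~\ref{lem:points}, and let $m$ be the order of $s_2(p)$. Then $p\in U_m$ and $t^m(p)=p$. We work near $p$, in the coordinates
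\[
x:=\beta_1-\beta_1(p),\qquad y:=\beta_2-\beta_2(p).
\]
The torsor action is free and $m\beta_2(p)\in\bZ^{2g}$. Hence, for $z$ close to $p$,
\begin{equation}\label{eq:fixed}
t^m(z)=z\iff m\,s_2(z)=0\iff m\,y(z)\in\bZ^{2g}\iff y(z)=0.
\end{equation}

Since $t^m$ fixes $p$, the map $\beta_1\circ t^m$ is defined near $p$, and it is a Betti map of $(t^m)^*s_1$. Let $N^mP$ and $N^mQ$ be the matrices of $u_m$ and $v_m$ in the corresponding bases of periods. Both have size $2g\times2g$. By \eqref{eq:iterate}, the continuous function $N^m(\beta_1\circ t^m-P\beta_1-Q\beta_2)$ takes values in $\bZ^{2g}$, so it is constant near $p$. Subtracting its value at $p$, and using $f_2\circ t^m=f_2$, we find
\[
t^m(x,y)=(Px+Qy,\ y).
\]
If $y_0\in\ker Q$ is small, then $(0,y_0)$ is fixed by $t^m$, and \eqref{eq:fixed} gives $y_0=0$. Thus $Q$ is nonsingular, and $v_m\colon G_2\to(t^m)^*G_1$ is an isogeny. Its pullback by $t^{-m}$ is an isogeny $G_2\to G_1$.
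\end{proof}

\begin{lem}\label{lem:isotrivial}
If $G_1$ and $G_2$ are $K$-isogenous, then $\cB_1/S_1$ and $\cB_2/S_2$ are isotrivial.
\end{lem}

\begin{proof}
Choose an isogeny $\cG_2\to\cG_1$ over a dense open $V\subseteq\cA_1\cap\cA_2$, and restrict it to a general fibre $f_2^{-1}(b)$. By \S\ref{sec:notation}(6), every fibre of $\cB_1$ over some dense open $S^\circ\subseteq S_1$ is a quotient of the single abelian variety $\cB_{2,b}$ by a finite subgroup. There are countably many such quotients, each with countably many polarizations. So the moduli map of $\cB_1$ has countable image on the variety $S^\circ$, and is therefore constant. Exchanging the indices gives the claim for $\cB_2$.
\end{proof}

\section{Finite orbits on double families of abelian varieties}\label{sec:orbits}

\subsection{Finite orbits and torsion values}

A point $p\in\cA_i$ has finite forward $t_i$-orbit exactly when $s_i(p)$ is torsion. Therefore, for $p\in U_{12}$,
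\begin{equation}\label{eq:three}
p\in\fF(\cT)\iff s_1(p),\ s_2(p)\text{ and }s_1(t(p))\text{ are torsion}.
\end{equation}
We call a point at which a section is torsion a \emph{torsion value} of that section. The following is one direction of \cite[Theorem~1.3]{GH}, applied to the image of a section.

\begin{thm}[Gao--Habegger]\label{thm:GH}
Let $s$ be a section of an abelian scheme $\cG$ of relative dimension $g\ge1$ over a smooth complex variety $V$. If the multiples of $s$ are dense in $\cG$ and its torsion values are dense in $V$, then $\rk\beta_s=2g$.
\end{thm}

It follows that every section $s$ with dense torsion values satisfies
\begin{equation}\label{eq:GH}
2\dim J(s)=\rk\beta_s\le2\dim V.
\end{equation}
Indeed, this is clear if $J(s)=0$. Otherwise, spread $J(s)$ out to an abelian subscheme and apply the theorem to a positive multiple of $s$ lying in it. Neither taking this multiple nor passing to the subscheme changes the Betti rank.

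\subsection{From non-density to confinement}

\begin{lem}\label{lem:invariant}
Assume \textup{(H2)}. If $Y\subsetneq\cA_i$ is closed and $t_i(Y)\subseteq Y$, then $f_i(Y)$ is a proper closed subset of $S_i$.
\end{lem}

\begin{proof}
The image is closed because $\cA_i\to S_i$ is proper. If it were all of $S_i$, the geometric generic fibre of $Y$ would contain a point together with its translates by the positive multiples of $\sigma_i$. The closure of these multiples is a closed subsemigroup of an algebraic group, hence a subgroup, so by (H2) they are dense. Then $Y$ would contain the generic fibre of $\cA_i$, contrary to $Y\ne\cA_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}, assuming Theorem~\ref{thm:A}]
Assertion $(i)$ is immediate from Theorem~\ref{thm:A}. In particular $\fF(O_{12})$ and $\fF(\Gamma)$ are not dense. We have $O_{12}(t_2p)\subseteq O_{12}(p)$ for $p\in\cA_2$, and $\Gamma(t_ip)\subseteq\Gamma(p)$ for $p\in\cA_i$. So $t_2$ maps $\fF(O_{12})\cap\cA_2$ into itself, and $t_i$ maps $\fF(\Gamma)\cap\cA_i$ into itself. Lemma~\ref{lem:invariant}, applied to the closures of these sets, gives $(ii)$ and $(iii)$.

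The sets $Z_2':=Z_2\cup(S_2'\setminus S_2)$ and $W_i':=W_i\cup(S_i'\setminus S_i)$ are proper and closed. For the last assertion it remains to check that every $p\in X\setminus\cA_i$ lies in $f_i^{-1}[S_i'\setminus S_i]$. As $S_i'$ is projective, the closure of the graph of $f_i$ contains a point $(p,z)$. The graph of the proper map $\cA_i\to S_i$ is dense in that closure and closed in $X\times S_i$. Hence $z\in S_i$ would imply $p\in\cA_i$, so $z\notin S_i$.
\end{proof}

\subsection{The density criterion}

We first record a converse to Proposition~\ref{prop:key}. It is needed only for $(iv)\Rightarrow(iii)$ and for Theorem~\ref{thm:B}$(i)$, not for confinement.

\begin{lem}\label{lem:affine}
If $G_1$ is $K$-isogenous to $C_K$ for an abelian variety $C$ over $F:=\bC(S_2)$, then the graph relation holds.
\end{lem}

\begin{proof}
Choose isogenies $w\colon G_1\to C_K$ and $w'\colon C_K\to G_1$ with $w'w=[N]$, $N\geq1$. The point $\alpha:=w(s_1)\in C(K)$ is a rational map over $F$ from the generic fibre of $f_2$ to $C$. Over $\overline F$ it becomes a rational map of abelian varieties, hence a homomorphism $h$ followed by a translation \cite[Corollary~2.2 and Theorem~3.1]{Mil}. The identity $\alpha(p+q)=\alpha(p)+h(q)$ determines $h$, so $h$ is Galois invariant and is defined over $F$. Thus $t^*\alpha=w(s_1)+h(s_2)$. Applying $t^*w'\colon C_K\to t^*G_1$ turns the left side into $N\,t^*s_1$ and gives \eqref{eq:graph}.
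\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implication $(i)\Rightarrow(ii)$ holds because $\fF(O_{12})\subseteq\fF(\cT)$.

\smallskip\noindent
$(ii)\Rightarrow(iii)$. By \eqref{eq:three}, each of the sections $\sigma_1$, $\sigma_2$, $(s_1,s_2)$ and $\xi:=(s_1,s_2,t^*s_1)$ has dense torsion values, so \eqref{eq:GH} applies to all four. For $\sigma_i$ it gives $2g_i=\rk\beta_{\sigma_i}\le2d_i$, by (H2). By (H1), $d_1+d_2\le\dim X=g_i+d_i$. Together these yield
\[
g_1\le d_1\le g_2\le d_2\le g_1,
\]
so the data are balanced. By \eqref{eq:ranksum} the section $(s_1,s_2)$ has Betti rank $4g$, whence $J(s_1,s_2)=G_1\times G_2$. The projection $\pi\colon J(\xi)\to G_1\times G_2$ is therefore surjective. Since \eqref{eq:GH} gives $\dim J(\xi)\le\dim X=2g$, it is an isogeny. Choose a homomorphism $\rho\colon G_1\times G_2\to J(\xi)$ with $\rho\pi=[e]$, $e\ge1$, and an integer $k\ge1$ with $k\xi\in J(\xi)$. Then
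\[
ek\;t^*s_1=\pr_3\bigl(\rho(ks_1,ks_2)\bigr),
\]
which is a relation of the form \eqref{eq:graph}.

\smallskip\noindent
$(iii)\Rightarrow(i)$. Let \eqref{eq:graph} hold on $U$, and let $p$ be as in Lemma~\ref{lem:points}. Its $t$-orbit is finite, and \eqref{eq:iterate} shows that $s_1$ is torsion at each point of this orbit. So $O_{12}(p)$ is a finite union of finite $t_1$-orbits. Such points $p$ are dense.

\smallskip\noindent
Finally, $(iii)\Rightarrow(iv)$ is Proposition~\ref{prop:key}, and $(iv)\Rightarrow(iii)$ is Lemma~\ref{lem:affine} with $C$ the generic fibre of $\cB_2$. By Lemma~\ref{lem:isotrivial}, statement $(iv)$ makes both families isotrivial.
\end{proof}

The proofs of Theorems~\ref{thm:A} and~\ref{thm:C} are now complete. The isogeny condition in $(iv)$ does not involve the sections, which makes it easier to test than the graph relation.

\begin{expl}
Consider a smooth projective model of the surface $b^2=c^3+a^2+1$ with the two isotrivial elliptic fibrations $f_1=a$ and $f_2=b$, taken from \cite[\S4.5]{DT}. Here $G_1$ and $G_2$ have equations $\eta^2=\zeta^3+a^2+1$ and $\eta^2=\zeta^3+b^2-1$. At the generic point of the curve $a=\sqrt{-1}$, the function $a^2+1$ has a simple zero and $b^2-1$ is a unit. So $G_1$ has bad reduction there and $G_2$ has good reduction, and they are not $K$-isogenous. Hence $\fF(\cT)$ fails to be dense for every pair of non-torsion sections. In~\cite{DT} this is checked for one explicit pair.
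\end{expl}

\subsection{The graph relation for unbalanced data}

Without \eqref{eq:balanced} there may be no periodic fibre. In that generality we use Liouville's theorem, as Dolce and Tropeano do. Gluing translates of one abelian scheme takes the place of their analysis of bad divisors and isotrivial parts.

We use that, over a normal variety, a homomorphism between the generic fibres of two abelian schemes extends uniquely to the schemes \cite[Proposition~I.2.7]{FC}. An isogeny extends to an isogeny, since a multiple of its inverse also extends. A polarization then extends to a polarization, since its Hermitian form is nondegenerate on every fibre and so stays positive.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part $(i)$ is a special case of Lemma~\ref{lem:affine}.

For $(ii)$, put $J:=J(s_1,s_2)$, which surjects onto $G_1$ by (H2). The homomorphism
\[
G_1\times G_2\longrightarrow t^*(G_1\times G_2),\qquad(a_1,a_2)\longmapsto\bigl(u(a_1)+v(a_2),\,Na_2\bigr),
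\]
sends $(s_1,s_2)$ to $N\,t^*(s_1,s_2)$, so it maps $J$ onto $t^*J$. Hence there are isogenies $\phi_n\colon(t^n)^*J\to J$ for all $n\in\bZ$, with $\phi_0$ the identity. Fix a polarization $\lambda$ of $J$, and spread $J$ out to an abelian scheme $\cJ$ surjecting onto $\cG_1$ over a dense open $V\subseteq U_{12}$.

Over $t^{-n}(V)$, the first rational homology of the fibres of $(t^n)^*\cJ$ is a variation of Hodge structure, polarized by $\phi_n^*\lambda$. On overlaps, the quasi-isogenies $\phi_k^{-1}\phi_n$ identify these polarized variations and satisfy the cocycle condition. The variations therefore glue over $W:=\bigcup_{n\in\bZ}t^{-n}(V)$. Lemma~\ref{lem:invariant}, applied to $\cA_2\setminus W$, shows that $W$ contains a general fibre $A$ of $f_2$.

On the universal cover $\bC^{g_2}$ of $A$, the glued variation has a holomorphic period map to a Siegel upper half-space. This space is biholomorphic to a bounded domain, so the map is constant. Thus the complex structure on $H_1(\cJ_z,\bR)$ is locally constant for $z\in A\cap V$, and so is the one on its quotient $H_1(\cG_{1,z},\bR)$. As $A\cap V$ is connected, the moduli map of $\cB_1$ is constant on $f_1(A\cap V)$. This set is dense in $S_1$ by \S\ref{sec:notation}(6), so $\cB_1/S_1$ is isotrivial.
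\end{proof}

\end{document}
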